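\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{conjecture}[teo]{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title[Sections of the moduli part]{Sections of bounded degree for the moduli part in the canonical bundle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

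\begin{document}

\begin{abstract}
Let $M_Z$ be the moduli part of an lc-trivial fibration whose general fibre is a Calabi--Yau manifold of dimension $n$. We construct sections of $IM_Z$, where $I$ depends only on $n$ and on the ratio $L^n/\varepsilon(L)^n$ between the degree of a polarization of the fibre and the $n$-th power of its Seshadri constant. The sections generate and separate at all smooth fibres where this ratio is bounded. Neither the degree of the polarization nor the singular fibres are restricted. For fibres with one modulus and bounded ratio we obtain the effective adjunction conjecture of Prokhorov and Shokurov. The main step bounds the ramification of the period map by a multiple of the Hodge bundle.
\end{abstract}

\maketitle

\section{Introduction}

For an lc-trivial fibration $f\colon (X,B)\to Z$ the canonical bundle formula reads
$$K_X+B+\frac1r(\varphi)=f^*(K_Z+B_Z+M_Z).$$
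The discriminant $B_Z$ records the singularities of the fibres, and the moduli part $M_Z$ records their variation \cite{Amb,Kol07}. In Kodaira's formula for an elliptic surface, $12M_Z$ is the pullback of a point by the $j$-function. In general, when $B$ is effective over the generic point of $Z$, Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} proved that the moduli part is semiample on a birational model of $Z$. What should replace the number $12$ is the subject of the following conjecture.

\begin{conjecture}[Prokhorov--Shokurov, {\cite[Conjecture 7.13(3)]{PS}}]\label{conj}
There is a positive integer $I$, depending only on $\dim X$ and on the horizontal coefficients of $B$, such that $IM_{Z'}$ is base point free on every sufficiently high birational model $Z'$ of $Z$.
\end{conjecture}

The conjecture holds for fibres of dimension one \cite{PS}. Floris \cite{Flo} showed that already there the denominators of $M_Z$ admit no polynomial bound in $r$, and expressed the hope of treating fibres of higher dimension. Denominators are now understood. Fujino and Mori \cite{FM} bounded them in terms of a Betti number, and this dependence has been removed in \cite{OAI,HLS}.

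Much less is known about sections. For abelian and primitive symplectic fibres one can use classical modular forms \cite{EFGMS}. For Calabi--Yau fibres with a polarization of bounded degree one can apply \cite{BFMT} to finitely many moduli spaces. But no bound on this degree is known, even for threefolds.

The obstacle to a uniform argument is the canonical class of the moduli space. Hodge theory bounds it by a multiple of the Hodge bundle plus the ramification divisor $R$ of the period map. Vanishing theorems therefore give only sections with poles along $R$. The divisor $R$ parametrizes varieties with canonical singularities, whose deformations may be obstructed. Our local result says that ramification forces these singularities to persist, at a definite scale, in the nearby fibres. The terminology is explained in Section \ref{prel}.

\begin{teo}\label{local}
Let $\cX\to C$ be a canonical degeneration of Calabi--Yau manifolds of order at least $a$, where $a$ is a positive integer, and let $z$ be the parameter on $C$. Let $v$ be the valuation of a Koll\'ar component over a singular point $x$ of the central fibre, scaled to have log discrepancy $a/2$. Then there is a divisorial valuation $w$ over $x\in\cX$ such that
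$$w(z)=1,\qquad A(w)=a/2,\qquad (\gr_w\cO_{\cX,x})/(z)=\gr_v\cO_{X_0,x}.$$
\end{teo}

To state the global result, let $L$ be an ample line bundle on a projective manifold $F$ of dimension $n$, and let $\varepsilon(L)$ be the infimum of its Seshadri constants at the points of $F$. We call
$$\sigma(F,L)=L^n/\varepsilon(L)^n$$
the \emph{Seshadri ratio}. It does not change when $L$ is replaced by a multiple. Bounding it does not bound the degree, even for primitive $L$: for instance it is bounded on all K3 surfaces of Picard number one \cite{Knu}.

\begin{teo}\label{main}
For $n\geq2$ and $t\geq1$ there is a positive integer $I=I(n,t)\leq C(n)t^2$ with the following property. Let $f\colon(X,B)\to Z$ be an lc-trivial fibration of projective varieties, with $B$ vertical, whose general fibre $F$ is a Calabi--Yau manifold of dimension $n$. Let $L$ be an $f$-ample line bundle, let $U\subseteq Z$ be a smooth dense open set over which $f$ is smooth, and suppose that
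$$U_t=\{o\in U\mid \sigma(X_o,L)\leq t\}$$
is not empty. Let $Z'$ be a smooth model of $Z$ containing $U$ as the complement of a simple normal crossing divisor. Then $IM_{Z'}$ is integral, and:
\begin{enumerate}
\item The system $|IM_{Z'}|$ has no base point in $U_t$.
\item It separates any two points of $U_t$ whose polarized fibres are not isomorphic. The image of the associated map has dimension $\kappa(M_{Z'})$.
\item If $h^{n-1,1}(F)=1$, it is base point free on the whole of $Z'$.
\end{enumerate}
\end{teo}

Over a curve we get two inequalities in which the genus does not appear.

\begin{cor}\label{curves}
In the situation of Theorem \ref{main}, suppose that $Z$ is a curve and $\deg M_Z>0$. Then the gonality of $Z$, and the number of singular fibres that are varieties with canonical singularities, are both at most $C(n)t^2\deg M_Z$.
\end{cor}

Theorem \ref{main} does not settle Conjecture \ref{conj}. The general fibre is smooth, base points outside $U_t$ are excluded only in case (3), and $I$ depends on $t$. We do not know whether every Calabi--Yau manifold deforms to one with a polarization of bounded Seshadri ratio. A lower bound for normalized Seshadri constants away from a set of codimension two is proved by Xu \cite{Xu}.

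The passage from Theorem \ref{local} to Theorem \ref{main} is made with Wronskians. The normalized volume of a singular point is smaller than that of a smooth point by a definite amount, and this makes every Wronskian vanish along $w$. Taking a determinant, we obtain a divisor that contains $R$ and is a bounded multiple of the Hodge bundle. The use of Wronskians for inequalities in families goes back to Arakelov \cite{Ara}. The way we estimate them is modelled on the basis type divisors of Fujita and Odaka \cite{FO}, and the positivity we need comes from Viehweg's fibre product method \cite{Vie}.

\section{Notations and preliminaries}\label{prel}

\subsection{Notations, definitions and known results}
We work over $\C$. A \emph{Calabi--Yau manifold} is a connected projective manifold $F$ of dimension $n\geq2$ with $K_F\sim0$ and $H^1(F,\cO_F)=0$. The symbols $C(n)$, $c_i$ and $\gamma$ denote positive constants that depend only on $n$.

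For a family of Calabi--Yau manifolds, $\cF^\bullet$ is the Hodge filtration on the middle cohomology and $\lambda=\cF^n$ is the Hodge bundle. For a vector field $\xi$ on the base,
$$\theta(\xi)\colon\lambda\to\Gr^{n-1}_{\cF}$$
is the derivative of the period map. If the boundary has simple normal crossings and the local monodromies are unipotent, we use the same symbols for the canonical extensions. Then $\theta$ is defined on logarithmic vector fields, and these objects commute with base change. For a fibration as in Theorem \ref{main} we take $r=1$. The moduli part descends to $Z'$ and pulls back to $\lambda$ on any such generically finite cover \cite{Amb,Kol07}.

\begin{defi}
Consider a family of Calabi--Yau manifolds over a punctured curve with parameter $z$. After a base change $z=s^e$ making the monodromy unipotent, let $ea$ be the vanishing order of $\theta(s\partial_s)$ at $s=0$. We call $a\in\Q_{\geq0}\cup\{\infty\}$ the {\rm order} of the family.
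\end{defi}

The order can be computed in any subvariation containing $\lambda$. It is positive if and only if the residue of the connection kills $\lambda$, that is, if and only if a generator of $\lambda$ has bounded Hodge norm. For a model $\cX$ with $K_\cX\sim0$ and $(\cX,X_0)$ lc, this happens exactly when the central fibre $X_0$ is a variety with canonical singularities \cite{Wan,Tos}.

\begin{defi}\label{degen}
A {\rm canonical degeneration} is a flat projective morphism $f\colon\cX\to C$ to a smooth affine curve, with a point $0$ cut out by a parameter $z$, such that:
\begin{enumerate}
\item the fibres over $C\setminus0$ are Calabi--Yau manifolds, and $X_0$ is a variety with canonical singularities;
\item $\omega_{\cX/C}$ has a nowhere vanishing section $\Omega$;
\item there is a semistable model $\cY\to\cX$ which is an isomorphism over the smooth locus of $f$.
\end{enumerate}
\end{defi}

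Condition (3) always holds after a finite base change. For a divisorial valuation $w$ over $\cX$ we write $A(w)$ for the log discrepancy with respect to the pair $(\cX,X_0)$. For a valuation $v$ over $X_0$ we write $A(v)$ for the log discrepancy with respect to $X_0$. If $v$ is centred at a closed point, the colength of $\{v\geq u\}$ is asymptotic to $\vol(v)u^n/n!$. A \emph{Koll\'ar component} over a klt point is the exceptional divisor of a plt blow-up centred at that point. Its graded ring $\gr_v\cO$ is finitely generated and klt, hence normal and Cohen--Macaulay \cite{LiX}.

\begin{teo}\label{gap}
There is $\gamma>0$ such that every singular closed point of a klt variety of dimension $n$ has a Koll\'ar component $v$ with
$$(1+2\gamma)A(v)\vol(v)^{1/n}\leq n.$$
\end{teo}

Indeed, the infimum of $A(v)^n\vol(v)$ over all valuations is approached by Koll\'ar components \cite{LiX}. It is smaller than $n^n$ at a singular point \cite[Theorem 1.6]{LiuX}, and its possible values accumulate only at $0$ \cite[Theorem 1.2]{XZ}.

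\begin{teo}[{\cite[Theorem 1.1]{HLS}}]\label{rank}
For a Calabi--Yau manifold $F$, the smallest rational Hodge substructure of $H^n(F,\Q)$ whose complexification contains $H^{n,0}(F)$ has rank at most an integer $b=b(n)$.
\end{teo}

Without this theorem, our proofs give the same results with constants that depend also on $b_n(F)$, as in \cite{FM}.

\begin{teo}[{\cite[Corollary 1.8]{BFMT}}]\label{BB}
The coarse space of a moduli stack of polarized Calabi--Yau manifolds has a normal projective compactification to which $\lambda$ extends as an ample $\Q$-line bundle. The moduli map of a family over the complement of a simple normal crossing divisor extends across the divisor. It pulls this bundle back to the canonical extension of $\lambda$ when the local monodromies are unipotent.
\end{teo}

The Seshadri constant enters only through the next lemma.

\begin{lem}\label{sesh}
Let $H$ be an ample $\Q$-divisor on a Calabi--Yau manifold $F$ with $\varepsilon(H)>1$. Set $V=H^n$, so that $V>1$, and let $mH$ be integral.
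\begin{enumerate}
\item If $m\geq n+k$, then $mH$ separates $k$-jets at every point.
\item For every $j$ and every $\Delta\in|\sum_{i=1}^jp_i^*mH|$, the pair $(F^j,\frac1{2mV}\Delta)$ is klt.
\end{enumerate}
\end{lem}
\begin{proof}
Since $K_F\sim0$, (1) is \cite[Proposition 5.1.19]{Laz}. Let $\pi$ be the blow-up of a point, with exceptional divisor $E$. Intersecting with $(\pi^*H-E)^{n-1}$ shows that members of $|mH|$ have multiplicity at most $mV$. So they become klt after division by $\lfloor mV\rfloor+1\leq2mV$. The same bound holds on $F^j$ by \cite[Corollary 5.21]{Vie}.
\end{proof}

\subsection{Two useful results on valuations}

\begin{lem}\label{ainv}
Let $x\in X$ be a normal Gorenstein closed point and let $w$ be a divisorial valuation centred at $x$. If $\gr_w\cO_{X,x}$ is finitely generated, normal and Cohen--Macaulay, then its canonical module is free, with a generator of degree $A_X(w)$.
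\end{lem}
\begin{proof}
We may assume $w=\ord_E$. Let $\omega$ generate $\omega_X$. The extended Rees algebra $\bigoplus_{j\in\mathbb Z}\{w\geq j\}q^{-j}$, with $\deg q=-1$, is normal and Cohen--Macaulay, and its quotient by $q$ is $\gr_w\cO_{X,x}$. The divisor $q=0$ has log discrepancy $A_X(w)$ over $(X\times\mathbb A^1,X\times0)$. Hence $q^{-A_X(w)}\omega\wedge dq/q$ generates the module of top forms with a simple pole along $q=0$. Its residue is the required generator.
\end{proof}

For $k\geq1$ set
\begin{equation}\label{rk}
r_k=\binom{k+n}{n},\qquad \kappa_k=\frac{kr_k}{n+1}.
\end{equation}
Let $\mathcal L$ be a line bundle on a smooth family of relative dimension $n$. Its bundle of relative $k$-jets has rank $r_k$ and determinant $\mathcal L^{r_k}\otimes\omega^{\kappa_k}$, where $\omega$ is the relative canonical bundle. The \emph{Wronskian} $\Wr(s_1,\dots,s_{r_k})$ is the exterior product of the $k$-jets of the sections $s_i$. It is alternating, and multilinear over the functions on the base.

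\begin{lem}\label{wron}
Let $w$ be a divisorial valuation over a canonical degeneration, with $w(z)>0$. For rational functions $\phi_i$ on $\cX$ we have
$$w\big(\Wr(\phi_1,\dots,\phi_{r_k})/\Omega^{\kappa_k}\big)\geq\sum w(\phi_i)-\kappa_kA(w).$$
\end{lem}
\begin{proof}
At a general point of the divisor defining $w$, choose analytic coordinates $x_0,\dots,x_n$ with $z=x_0^e$. The Wronskian is $\det(\partial^\alpha\phi_i)(dx_1\wedge\dots\wedge dx_n)^{\kappa_k}$. The derivatives are taken in $x_1,\dots,x_n$, so they do not decrease $w$. If $\Omega=h\,dx_1\wedge\dots\wedge dx_n$, computing the order of $\Omega\wedge dz/z$ gives $w(h)=A(w)$.
\end{proof}

\section{Local results}

Throughout this section $f\colon\cX\to C$ is a canonical degeneration of order at least $a$, where $a$ is a positive integer. We fix a singular closed point $x\in X_0$ and set $\cO=\cO_{\cX,x}$.

We first turn the hypothesis on the order into an approximate connection. Let $Y$ be the central fibre of $\cY$. On an affine cover $\{U_\alpha\}$ of $\cY$ choose logarithmic vector fields $\xi^0_\alpha$ lifting $z\partial_z$. By \cite{Ste} we have $\Gr^{n-1}_\cF=H^1(\cY,\Omega^{n-1}_{\cY/C}(\log Y))$, and $\theta(z\partial_z)\Omega$ is, up to sign, the class of the cocycle $(\xi^0_\alpha-\xi^0_\beta)\lrcorner\,\Omega$. Thus
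$$(\xi^0_\alpha-\xi^0_\beta)\lrcorner\,\Omega=z^a\eta_{\alpha\beta}+\chi_\alpha-\chi_\beta$$
for a cocycle $\eta$ and a cochain $\chi$ with values in $\Omega^{n-1}_{\cY/C}(\log Y)$. Subtract from $\xi_\alpha^0$ the vertical rational vector field whose contraction with $\Omega$ is $\chi_\alpha$. We obtain rational vector fields $\xi_\alpha$ with
\begin{equation}\label{xi}
\xi_\alpha(z)=z,\qquad(\xi_\alpha-\xi_\beta)\lrcorner\,\Omega=z^a\eta_{\alpha\beta}.
\end{equation}

Each $\xi_\alpha$ is regular at the points of $U_\alpha$ where $f$ is smooth. Since $a\geq1$, their restrictions to $z=0$ glue to a vector field on the smooth locus of $X_0$. \emph{This vector field is zero.} Indeed, its contraction with $\Omega$ extends to an $(n-1)$-form on a resolution of $X_0$ by \cite{GKKP}. There is no such nonzero form, because $X_0$ has rational singularities and so $h^{n-1}(\cO_{X_0})=h^{n-1}(\cO_F)=0$ for a general fibre $F$.

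\begin{lem}\label{conn}
Let $\fa\subset\cO$ be an ideal primary to the maximal ideal, and let $\phi\in\fa$. There is $g\in z\cO$ such that
$$w(\xi_\alpha\phi-g)\geq a+w(\fa)-A(w)$$
for every divisorial valuation $w$ centred at $x$ with $w(z)=1$, and every $U_\alpha$ meeting the centre of $w$ on $\cY$.
\end{lem}
\begin{proof}
We work over an affine neighbourhood of $x$. Let $\cY'\to\cY$ be a log resolution of $\fa$ and of the central fibre which is an isomorphism away from the preimage of $x$. Write $\fa\cO_{\cY'}=\cO(-E)$, and let $Y'$ be the reduced central fibre. The divisor $E$ is supported in $Y'$, so $d\phi$ is a section of $\Omega^1_{\cY'/C}(\log Y')(-E)$. Therefore $d\phi\wedge\eta_{\alpha\beta}$ is a cocycle with values in
$$\Omega^n_{\cY'/C}(\log Y')(-E)\cong\cO(K_{\cY'}+Y'-E),$$
where the isomorphism is the product with $dz/z$.

For small $\epsilon>0$ the divisor $Y'-\epsilon\operatorname{div}z$ is a klt boundary, and $-E$ is nef over $\cX$. By relative Kawamata--Viehweg vanishing the cocycle is a coboundary $\psi_\alpha-\psi_\beta$. By \eqref{xi}, the rational function
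$$g=\xi_\alpha\phi-z^a\psi_\alpha/\Omega$$
does not depend on $\alpha$. It is regular on the smooth locus of $f$ and vanishes along $X_0$. So $g\in z\cO$ by normality. Since $(\cY',Y')$ is lc, we have $w(\psi_\alpha/\Omega)\geq w(\fa)-A(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We extend $\tau v$ for small rational $\tau>0$ and then increase $\tau$ to $1$.

Choose homogeneous generators of $\gr_v\cO_{X_0,x}$, of degrees $d_i>0$, and homogeneous generators $P_l$ of the ideal of relations, of degrees $e_l$. A \emph{lift} is a tuple $y=(y_i)$ in $\cO$ whose restrictions to $X_0$ have these generators as initial forms. Given a lift, let $J_e$, respectively $J_{>e}$, be the ideal generated by the monomials $y^\mu$ with $d\cdot\mu\geq e$, respectively $d\cdot\mu>e$. Their images in $\cO_{X_0,x}$ are the valuation ideals of $v$. In particular $P_l(y)\in J_{>e_l}+z\cO$. Set
$$\fb_\tau^u=(y^\mu z^j\mid \tau\, d\cdot\mu+j\geq u).$$
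We say that $(y,\tau)$ is \emph{flat} if
$$P_l(y)\in J_{>e_l}+z\,\fb_\tau^{\tau e_l-1}\qquad\text{for all }l.$$

\textsl{Step 1. A flat pair defines a valuation.}
We first show that
\begin{equation}\label{flat}
\fb_\tau^u\cap z\cO=z\fb_\tau^{u-1}.
\end{equation}
Modulo $J_{>e}+zJ_e$, an element of $J_e\cap z\cO$ is a homogeneous polynomial of degree $e$ in $y$. This polynomial is a relation, hence a combination of the $P_l$. By flatness,
$$J_e\cap z\cO\subseteq (J_{>e}\cap z\cO)+z\fb_\tau^{\tau e-1}.$$
Since $\fb_\tau^u=J_{u/\tau}+z\fb_\tau^{u-1}$, iteration and Krull's intersection theorem give \eqref{flat}.

By \eqref{flat}, $z$ is a nonzerodivisor of degree $1$ in the graded ring of the filtration $\fb_\tau$, and the quotient is $\gr_{\tau v}\cO_{X_0,x}$. So this graded ring is a finitely generated normal Cohen--Macaulay domain of dimension $n+1$. The filtration is therefore that of a divisorial valuation $w_\tau$. Apply Lemma \ref{ainv} to $w_\tau$ and to $\tau v$. Adjunction for the element $z$ gives $A_\cX(w_\tau)=\tau A(v)+1$, that is,
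\begin{equation}\label{disc}
A(w_\tau)=\tau a/2.
\end{equation}
It remains to find a flat pair with $\tau=1$.

Call a flat pair with $\tau\leq1$ \emph{horizontal} if $w_\tau(\xi y_i)>\tau d_i$ for all $i$. Here $\xi=\xi_\alpha$ for some $U_\alpha$ meeting the centre of $w_\tau$. For any lift and small $\tau$ the pair is flat. It is also horizontal, by Lemma \ref{conn} applied to $y_i\in\fb_\tau^{\tau d_i}$, because $w_\tau(g)\geq1>\tau d_i$.

\textsl{Step 2. A horizontal pair stays flat when $\tau$ increases slightly.}
Write $w=w_\tau$. A derivation of the function field decreases $w$ by at most a constant, and elements of $\cO$ can be approximated by polynomials in $y,z$. So horizontality implies that $\xi$ does not decrease $w$. It induces the derivation of $\gr_w\cO$ which multiplies $y^\mu z^j$ by $j$. This derivation is bijective on $z\gr_w\cO$.

Write $P_l(y)\equiv zh_l$ modulo $J_{>e_l}$, with $w(h_l)\geq\tau e_l-1$. The derivation kills the class of $P_l(y)$ in degree $\tau e_l$. Hence the class of $zh_l$ is zero, that is, $w(h_l)>\tau e_l-1$. Since $\fb_\tau^u\subseteq\fb_{\tau'}^u$ for $\tau'\geq\tau$, the claim follows.

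\textsl{Step 3. Improving the lift.}
Let $(y,\tau)$ be horizontal. Lemma \ref{conn}, applied to $y_i\in\fb_\tau^{\tau d_i}$, and \eqref{disc} give $g_i\in z\cO$ with $w(\xi y_i-g_i)\geq\tau d_i+a/2$. We claim that, after changing $y$ but not $w$, we may assume
\begin{equation}\label{margin}
w(g_i)\geq\tau d_i+a/2.
\end{equation}
Suppose that $u=w(g_i)$ is smaller. Then $u=w(\xi y_i)>\tau d_i$. By the bijectivity in Step 2 there is $h\in z\cO$ with $w(h)=u$ and $w(g_i-\xi h)>u$. Replace $y_i$ by $y_i-h$. Its initial form is unchanged, and so is the filtration $\fb_\tau$. The new pair is flat by \eqref{flat}, and $w(\xi y_i)$ has increased. The values of $w$ are discrete, so finitely many repetitions give \eqref{margin}.

\textsl{Step 4. Increasing $\tau$ by a fixed amount.}
Keep the lift of Step 3, and set $\tau_1=\min\{1,\tau+a/(4\max d_i)\}$. Suppose that $(y,\tau')$ is flat for a rational $\tau'\in[\tau,\tau_1]$. We have $w_{\tau'}\geq w_\tau$ on $\cO$, and the conclusion of Lemma \ref{conn} holds for $w_{\tau'}$ with the same $g_i$. Hence
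$$w_{\tau'}(\xi_\alpha y_i)\geq\tau d_i+a/2>\tau'd_i$$
whenever $U_\alpha$ meets the centre of $w_{\tau'}$. So $(y,\tau')$ is horizontal.

The ideal $\fb_{\tau'}^{\tau'e_l-1}$ is generated by the $y^\mu z^j$ with $j+1\geq\tau'(e_l-d\cdot\mu)$. As a function of $\tau'$ it is decreasing and left continuous, and it jumps at a discrete set of rational numbers. So there is a largest $\tau'\in[\tau,\tau_1]$ for which $(y,\tau')$ is flat, and it is rational. By Step 2 it equals $\tau_1$. Repeating Steps 3 and 4 finitely many times, we reach $\tau=1$.
\end{proof}

We now measure the effect of $w$ on Wronskians. Let $H$ be an $f$-ample $\Q$-line bundle of degree $V\geq1$ on the fibres. For sufficiently divisible $m$ let $\cE_m=f_*\cO(mH)$, of rank $h_m$. With the notation \eqref{rk}, set
\begin{equation}\label{mprime}
k=m/2,\qquad r=r_k,\qquad\kappa=\kappa_k,\qquad m'=(n+2)rm.
\end{equation}
From now on $r$ has this meaning. Wronskians extend from the smooth locus of $f$ to $\cX$ by normality. Let $\mathcal W_m\subseteq\cE_{m'}$ be the submodule generated by the products $s\cdot\Wr(s_1,\dots,s_r)/\Omega^\kappa$ with $s_i\in\cE_m$ and $s\in\cE_{m'-rm}$.

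\begin{prop}\label{length}
For all large and sufficiently divisible $m$, the length of $\cE_{m'}/\mathcal W_m$ at $0$ is at least $c_0\,a\,m'h_{m'}/V$.
\end{prop}
\begin{proof}
We localize at $0\in C$. Take $v$ as in Theorem \ref{gap} and $w$ as in Theorem \ref{local}, and write $A=A(w)=A(v)=a/2$. We evaluate $w$ on sections using a trivialization at $x$. Let $\Theta$ be the minimum of $w(\Wr(s_1,\dots,s_r)/\Omega^\kappa)$ for $s_i\in\cE_m$. We may assume that it is finite.

\textsl{Step 1. A bound from the local ring.}
Lift a homogeneous basis of $\gr_v\cO_{X_0,x}$, ordered by degree, to elements $\phi_1,\phi_2,\dots$ of $\cO$ with the same values. Then $w(\phi_i)\sim(n!\,i/\vol(v))^{1/n}$, so
$$\sum_{i=1}^rw(\phi_i)\sim\frac{n\kappa}{\vol(v)^{1/n}}\geq(1+2\gamma)\kappa A.$$
Up to an error of arbitrarily large value, every element of $\cO$ is a $\C[z]$-linear combination of the $\phi_i$. The Wronskian is alternating and $\C[z]$-multilinear. For large $m$, Lemma \ref{wron} therefore gives
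\begin{equation}\label{b1}
\Theta\geq\gamma\kappa A.
\end{equation}

\textsl{Step 2. A bound from the global sections.}
Filter $R_m=H^0(X_0,mH)=\cE_m/z\cE_m$ by the images $R_m^u$ of the submodules $\cE_m^u=\{s\mid w(s)\geq u\}$. The filtration is multiplicative, and it is linearly bounded because $w(s)\leq v(s|_{X_0})$. By \cite{BC}, its jumping numbers divided by $m$ equidistribute with respect to a probability measure $\nu$ on $[0,\infty)$. Set
$$\rho=\lim\frac r{h_m}=\frac1{2^nV},\qquad u_0=\min\{u\mid\nu([0,u])\geq\rho/2\}.$$

For large $m$, at most $2r/3$ jumping numbers are smaller than $mu_0/2$. So any $r$ of them have sum at least $rmu_0/6$. Lift a basis of $R_m$ adapted to the filtration to a basis of $\cE_m$ on which $w$ is at least the corresponding jumping number. Lemma \ref{wron} gives $\Theta\geq rmu_0/6-\kappa A$. Since $\kappa=rm/(2n+2)$, this inequality and \eqref{b1} imply
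\begin{equation}\label{b2}
\Theta\geq c_1\,rm\,(u_0+A),\qquad c_1=\frac1{(2n+2)(1+2/\gamma)}.
\end{equation}

\textsl{Step 3. Counting.}
Fix a sufficiently divisible $m_0$ and a section of $\cE_{m_0}$ not vanishing at $x$. For a large multiple $m$ of $m_0$, choose a multiple $l$ of $m_0$ with $c_1rm/4\leq l\leq c_1rm/2$. Multiplication by a power of this section preserves $w$, so it embeds $\cE_l/\cE_l^\Theta$ in $\cE_{m'}/\cE_{m'}^\Theta$. The latter is a quotient of $\cE_{m'}/\mathcal W_m$. Filtering by powers of $z$, we find
$$\operatorname{length}(\cE_l/\cE_l^\Theta)=\sum_{j\geq0}\dim(R_l/R_l^{\Theta-j})\geq\frac\Theta2\dim(R_l/R_l^{\Theta/2}).$$
By \eqref{b2} we have $\Theta/2\geq l(u_0+A)$. So the last dimension is at least $\rho h_l/3$ for large $m$. Moreover $h_l/h_{m'}\geq c_2$ for large $m$, and $\Theta\geq c_1m'a/(2n+4)$. The proposition follows.
\end{proof}

\section{Global results}

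We begin with the following situation. Let $T$ be a normal projective variety with an ample $\Q$-line bundle $\lambda$. Let $T^\circ$ be a smooth open set, with complement of codimension at least two, on which $\lambda$ is a line bundle. Let $f\colon\cX\to T^\circ$ be flat and projective, with reduced Gorenstein fibres, such that the general fibre is a Calabi--Yau manifold and $\omega_{\cX/T^\circ}=f^*\lambda$. Let $H$ be an $f$-ample $\Q$-line bundle of degree $V$ on the fibres. Finally, let $S\subset T^\circ$ be a nonempty finite set such that $X_p$ is smooth and $\varepsilon(H|_{X_p})>1$ for all $p\in S$.

We define $\cE_m$ and $h_m$ as before, omit pullbacks from the notation, and set $\delta_m=c_1(\cE_m)/(mh_m)$. By the Knudsen--Mumford expansion \cite{KM}, the $\delta_m$ lie in a finite dimensional subspace of $\operatorname{Pic}(T^\circ)_\Q$ and converge to a rational class. Subtracting this class from $H$, we may and do assume that $\delta_m\to0$. As $\lambda$ is ample, for large $m$ the classes $\lambda/2\pm\delta_m$ are represented by effective $\Q$-divisors avoiding $S$.

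\begin{lem}\label{lift}
Let $H'=H+4V\lambda$. For sufficiently divisible $m$ and all $p\in S$, the restriction $H^0(\cX,mH')\to H^0(X_p,mH)$ is surjective.
\end{lem}
\begin{proof}
Call $x\in\Q$ admissible if the statement holds for $H+x\lambda$. Since $\lambda$ is ample, large numbers are admissible, and so is any number greater than an admissible one. Fix a large and divisible $m$, so that the section ring of $mH|_{X_p}$ is generated in degree one. Set $c=1/(2V)$. We show that if $x$ is admissible, then so is
$$x'=\frac{(m-c)x+1+c}{m}.$$
The iterates of this map converge to $2V+1<4V$, which proves the lemma.

On the fibre power $\cX^{h_m}$, the determinant of the evaluation maps of $\cE_m$ defines a divisor of class $m\sum_i(p_i^*H-\delta_m)$. It contains no fibre over $S$. Let $j$ be a sufficiently divisible multiple of $h_m$. Adding $j/h_m$ pullbacks of this divisor gives a divisor $\Delta$ on $\cX^j$, with class given by the same formula. By Lemma \ref{sesh}(2) and inversion of adjunction, $(c/m)\Delta$ is klt near the fibres over $S$. Add a general $\Q$-divisor with small coefficients in the class $(m-c)\sum_i(p_i^*H+x\lambda)$, a multiple of which is free along those fibres. We get an effective $\Gamma$, still klt near those fibres, which is $\Q$-linearly equivalent to the line bundle
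$$\mathcal N=\sum_ip_i^*mH+j\big((m-c)x\lambda-c\delta_m\big).$$

Let $g\colon Y\to T$ be a smooth projective compactification of the smooth locus of $\cX^j\to T^\circ$. After adding boundary divisors, $\Gamma$ and $\mathcal N$ extend to $Y$ with $\Gamma\geq0$ and $\Gamma\sim_\Q\mathcal N$. Fix a very ample $\Lambda$ on $T$. By Koll\'ar vanishing \cite[Theorem 10.19]{Kol95} and Castelnuovo--Mumford regularity, the sheaf
$$g_*\big(\omega_Y\otimes\mathcal N\otimes\mathcal J(\Gamma)\big)\otimes\Lambda^{\dim T+1}$$
is globally generated. The multiplier ideal $\mathcal J(\Gamma)$ is trivial near the fibres over $S$. Sections extend from the smooth locus to $\cX^j$, which is Gorenstein, because the complement has codimension at least two. Thus
$$\cE_m^{\otimes j}\Big(j\big((m-c)x\lambda+\lambda-c\delta_m\big)+K_T+(\dim T+1)\Lambda\Big)$$
is generated at $S$ by its sections over $T^\circ$. For large $j$, the class $jc(\lambda+\delta_m)-K_T-(\dim T+1)\Lambda$ has a section with no zero on $S$. Hence $\cE_m^{\otimes j}(jmx'\lambda)$ is generated at $S$. Multiplying sections, we see that $x'$ is admissible.
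\end{proof}

\begin{teo}\label{ineq}
Let $P_i\subset T$ be finitely many prime divisors and let $a_i>0$ be rational numbers. Suppose that, for a general point $p\in P_i$, the fibre $X_p$ is a singular variety with canonical singularities, and the family has order at least $a_i$ along some smooth curve transversal to $P_i$ at $p$. Then there is a $\Q$-divisor $D$ on $T$ with
$$D\sim_\Q c_3V^2\lambda,\qquad D\geq\sum a_iP_i,\qquad S\cap\operatorname{Supp}D=\emptyset.$$
\end{teo}
\begin{proof}
Let $m$ be large and divisible, and use the notation \eqref{mprime}. The Wronskians of global sections of $mH'$ are sections of $rmH'+\kappa\lambda$ on $\cX$. By Lemmas \ref{lift} and \ref{sesh}(1) they have no common zero over $S$. The same then holds for $n+1$ general linear combinations of them. By the Koszul complex and Kodaira vanishing, multiplication by these combinations gives a surjection
$$H^0(X_p,(n+1)rmH)^{\oplus(n+1)}\to H^0(X_p,m'H)\qquad(p\in S).$$
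Apply Lemma \ref{lift} again. We find $h_{m'}$ sections of $m'H'+\kappa\lambda$, each a sum of multiples of Wronskians, which restrict to a basis on every fibre over $S$. Their determinant defines an effective divisor $D_m$ on $T$ that avoids $S$, with
$$\frac{D_m}{m'h_{m'}}\sim_\Q\delta_{m'}+\Big(4V+\frac\kappa{m'}\Big)\lambda.$$

Choose $D_m$ in this way for every such $m$. Then choose a very general $p_i\in P_i$, lying on no other component of any $D_m$, and take the transversal curve through $p_i$. After a base change of some ramification index $e$, the family over this curve is a canonical degeneration of order at least $ea_i\in\mathbb Z$. Our sections restrict to elements of $\mathcal W_m$. So for large $m$ Proposition \ref{length} gives
$$e\operatorname{mult}_{P_i}D_m\geq c_0\,ea_i\,m'h_{m'}/V.$$
Since $\kappa<m'$ and $V>1$, we can add to $D_m/(m'h_{m'})$ an effective $\Q$-divisor avoiding $S$ so as to reach the class $6V\lambda$. We may take $c_0$ rational, and multiplying by $V/c_0$ gives $D$.
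\end{proof}

We now apply this to the moduli space. Let $f$ and $t$ be as in Theorem \ref{main}. Choose a rational number $\ell$ such that $H=L/\ell$ has degree $V\in(t,2t]$ on the fibres. Call a polarized manifold \emph{good} if $\varepsilon(H)>1$. This is an open condition in families, by the openness of ampleness, and the fibres over $U_t$ are good.

Let $\cM$ be the connected component of the moduli stack of polarized Calabi--Yau manifolds that contains the fibres over $U$. It is a separated Deligne--Mumford quotient stack with quasi-projective coarse space \cite{Vie}. By the Bogomolov--Tian--Todorov theorem it is smooth, and $\theta$ identifies $T_\cM\otimes\lambda$ with the primitive part of $H^{n-1,1}$.

Let $\mathbb V$ be the smallest rational subvariation of the middle cohomology containing $\lambda$. From now on $\cF^\bullet$ is its Hodge filtration. The variation $\mathbb V$ is primitive, and it has rank at most $b$ by Theorem \ref{rank} applied to a very general fibre. So $\theta\colon T_\cM\otimes\lambda\to\Gr_\cF^{n-1}$ is an isomorphism and $d=\dim\cM\leq b$.

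Let $\cM'\to\cM$ be the connected Galois cover that trivializes $\mathbb V_{\mathbb Z}/3$. Its group $G$ is a subgroup of $GL_b(\mathbb F_3)$. The stabilizers of $\cM'$ act trivially on $\mathbb V$, hence on the tangent spaces. Therefore its coarse space $W^\circ$ is smooth and carries $\mathbb V$, with unipotent local monodromies. Normalizing the compactification of Theorem \ref{BB} in $W^\circ$, we get a projective variety $W$ on which $G$ acts and $\lambda$ is ample.

Let $\pi\colon\widetilde W\to W$ be a resolution which is an isomorphism over $W^\circ$ and whose boundary $\Sigma$ has simple normal crossings. The determinant of $\theta\colon T_{\widetilde W}(-\log\Sigma)\otimes\lambda\to\Gr^{n-1}_\cF$ vanishes on an effective divisor supported in $\Sigma$. Write it as $R+R_{\rm exc}$, where $R_{\rm exc}$ is the $\pi$-exceptional part. Then
\begin{equation}\label{canon}
K_{\widetilde W}+\Sigma+\det\cF^{n-1}\sim(d+1)\lambda+R+R_{\rm exc}.
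\end{equation}
This is the algebraic form of the known formula for the Ricci curvature of the Weil--Petersson metric \cite{LS}. The bundle $\det\cF^{n-1}$ is nef by \cite{Kaw}, since it is the deepest Hodge piece of an exterior power of $\mathbb V$.

\begin{lem}\label{arc}
Let $P$ be a component of $R$, with coefficient $a$. Through a general point of $P$ there is a transversal analytic disc along which $\theta(z\partial_z)$ vanishes to order $a$.
\end{lem}
\begin{proof}
Take coordinates $z,x_2,\dots,x_d$ with $P=\{z=0\}$, and a local generator $\Omega$ of $\lambda$. Let $N$ be the residue along $P$ and let $\mathsf W$ be its weight filtration. Let $j$ be minimal with $\Omega|_P\in\mathsf W_j$. Then $\lambda|_P$ is the canonical extension of the deepest Hodge piece of the polarizable variation $\Gr^{\mathsf W}_j$ \cite[\S4]{Kaw}. Its top self-intersection is positive, as $P$ is not $\pi$-exceptional. It is computed by the curvature form \cite[Theorem 5.20]{Kol85}. Hence at a general point of $P$ the vectors $\theta(\partial_{x_i})\Omega$ have independent images in $\Gr_\cF^{n-1}\Gr^{\mathsf W}_j$.

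On $P$, the vector $\theta(z\partial_z)\Omega$ is the class of $N\Omega\in\mathsf W_{j-2}$. If it were nonzero, it would be independent of the others, contradicting $a>0$. So it vanishes on $P$. Complete the vectors $\theta(\partial_{x_i})\Omega$ to a local basis by a vector $\beta$. Then
$$\theta(z\partial_z)\Omega=\sum_izg_i\,\theta(\partial_{x_i})\Omega+z^ag\beta,$$
with $g_i$ holomorphic and $g$ a unit. Take an integral curve of $\partial_z-\sum g_i\partial_{x_i}$.
\end{proof}

\begin{teo}\label{ram}
For every nonempty finite set $S\subset W^\circ$ of good points there is a $\Q$-divisor $D\sim_\Q c_3V^2\lambda$ on $W$ which avoids $S$ and satisfies $D\geq\pi_*R$.
\end{teo}
\begin{proof}
\textsl{Step 1. A family in codimension one.}
By \cite[Theorem 2.1]{KV} there is a finite surjection $T_0\to\cM'$ from a smooth variety. A multiple of the polarization is a line bundle on the family over $T_0$. Let $T_1$ be the normalization of $W$ in $T_0$. Near the generic point of each divisor in $T_1\setminus T_0$ choose a model of the family with simple normal crossing fibre. Let $e$ be a common multiple of all the multiplicities in these fibres. Choose a rational function on $T_1$ which has order one along these divisors and is a unit at the points over $S$. Adjoining its $e$-th root gives a normal finite cover $\mu\colon T\to W$, with $T$ smooth at the points over $S$.

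Near the generic point of a boundary divisor $P\subset T$, the normalized base change of the model is toroidal with reduced fibre. It has a good minimal model \cite[Theorem 1.1]{HX}. On this minimal model extend the polarization to a divisor, and pass to its ample model \cite{BCHM}. We get a model $\cX$ with canonical singularities and trivial relative canonical bundle, such that $(\cX,X_P)$ is lc and $H$ is relatively ample. Glue these models to the smooth family and remove a subset of codimension two from $T$. We are then in the situation of the beginning of this section, with the finite set $\mu^{-1}(S)$.

\textsl{Step 2. Conclusion.}
Write $\mu^*\pi_*R=\sum a_iP_i$. At the generic point of $P_i$ the map $\mu$ identifies the logarithmic tangent bundles. So the proof of Lemma \ref{arc} gives transversal discs of order $a_i$ on $T$. Approximating them to high order, we get algebraic curves of order $a_i$. The same proof shows that the residue kills $\lambda$, so the general fibre over $P_i$ has canonical singularities. It is singular, since otherwise $\mu(P_i)$ would meet $W^\circ$. Apply Theorem \ref{ineq}, push the resulting divisor forward to $W$, and divide by $\deg\mu$.
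\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
Set
$$q=\lceil4c_3t^2\rceil+(b+1)^2+2,\qquad I=q\cdot|GL_b(\mathbb F_3)|.$$
Let $S\subset W^\circ$ be the union of one or two $G$-orbits of good points. We claim that the sections of $q\lambda$ on $\widetilde W$ generate at the points of $S$ and separate them. This is clear if $d=0$, so assume $d>0$. With $D$ as in Theorem \ref{ram}, formula \eqref{canon} gives
$$q\lambda+R_{\rm exc}\sim_\Q K_{\widetilde W}+(\Sigma+\pi^*D-R)+\det\cF^{n-1}+q'\lambda,$$
where $q'\geq d(d+1)+2$. The divisor in parentheses is effective and avoids $S$.

The bundle $\lambda$ is nef, big and Cartier on $\widetilde W$, and $\lambda^{\dim Q}\cdot Q\geq1$ for every subvariety $Q$ meeting $W^\circ$. Take one or two points of $S$. The theorem of Angehrn and Siu, in the form \cite[Theorems 6.4 and 6.5]{Kol97}, gives an effective $\Q$-divisor numerically equivalent to $(d(d+1)+1)\lambda$ whose non-klt locus contains these points, one of them as an isolated point. Nadel vanishing now proves the claim for $q\lambda+R_{\rm exc}$. This divisor has the same sections as $q\lambda$, because $\lambda$ is pulled back from $W$ and $R_{\rm exc}$ is effective and exceptional.

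Choose a section $s$ of $q\lambda$ with no zero on the first orbit. If there is a second orbit, choose $s$ to vanish at one of its points. The norm $\prod_{g\in G}g^*s$ descends to $\cM$. It is nonzero on the first orbit and zero on the second. A power of it is a section of $I\lambda$, which we pull back to $U$.

Let $Z''\to Z'$ be a generically finite morphism from a smooth projective variety which dominates a component of $U\times_\cM\cM'$, has simple normal crossing boundary, and has unipotent local monodromies. By Theorem \ref{BB} it maps to $W$, and the pullbacks of $\lambda$ and of $M_{Z'}$ agree. So our section is regular on $Z''$. The divisor $IM_{Z'}$ is integral, because $\mathbb V$ has unipotent local monodromies on a Galois cover of degree dividing $|G|$. We have thus obtained a section of $IM_{Z'}$. This proves (1) and the first part of (2).

The argument applies to all good fibres, and these form a dense open subset of $U$. So the image of the map given by $|IM_{Z'}|$ has dimension at least that of the image of $Z''$ in $W$. Since $\lambda$ is ample on $W$, the latter dimension is $\kappa(M_{Z'})$.
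\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Here $d\leq1$, and we may assume that $W=\widetilde W$ is a curve. By \eqref{canon} and Theorem \ref{ram},
$$\deg K_W\leq(2+c_3V^2)\deg\lambda\leq\deg(q\lambda)-2.$$
So $q\lambda$ is base point free on $W$. The norms of its sections then have no common zero on $W$. Hence the corresponding sections of $IM_{Z'}$ have none on $Z''$, and none on $Z'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
By Theorem \ref{main}(2) the system $|IM_Z|$ contains a pencil, which bounds the gonality.

At a singular fibre with canonical singularities, the family has positive order. This order is an integer after a base change of degree at most $|G|$, so it is at least $1/|G|$. Take a finite cover $T\to Z$ and a family over $T$ as in Step 1 of the proof of Theorem \ref{ram}, using the base change of $f$ at the fibres in question. Orders are multiplied by the ramification indices. Applying Theorem \ref{ineq} and taking degrees, we find that there are at most $|G|c_3V^2\deg M_Z$ such fibres.
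\end{proof}

\end{document}
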